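\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\htop}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the volume bounds for trinomial $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuchiya recently showed that a lattice polytope $\cP$ with $h^*$-polynomial $1+at^k+bt^\ell$, $k<\ell\le2k$, has normalized volume at most $(2b+1)(k+\ell)$, and at most $4k(b+1)$ when $\ell=2k$ and $b\ge2$.
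The second bound had been conjectured by Higashitani, Nill, and Tsuchiya.
We give a short proof of both results, including the case of equality in the second, which does not use the classification of binomial $h^*$-polynomials.
For $\ell=2k$ and $k,b\ge2$, the proof yields the stronger bound $\vol(\cP)\le8b$, answering a question of Tsuchiya.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$h^*$-polynomial} $h^*_{\cP}(t)=\sum_j h^*_jt^j$ of a $d$-dimensional lattice polytope $\cP\subset\R^d$ is defined by
\[
 h^*_{\cP}(t)=(1-t)^{d+1}\sum_{j\ge0}|j\cP\cap\Z^d|\,t^j.
\]
Its coefficients are nonnegative integers with $h^*_0=1$ and $h^*_1=|\cP\cap\Z^d|-d-1$, and their sum is the normalized volume $\vol(\cP)$; see \cite[Chapter~3]{BeckRobins}.

By a theorem of Haase, Nill, and Payne \cite{HNP}, the degree and the leading coefficient of $h^*_{\cP}$ bound $\vol(\cP)$.
When $h^*_{\cP}$ has only three terms, Tsuchiya \cite{Tsuchiya} obtained much smaller bounds.
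The purpose of this note is to reprove his two main theorems by a short counting argument.

\begin{theorem}[{\cite[Theorem~1.1]{Tsuchiya}}]\label{thm:general}
Suppose that a lattice polytope $\cP$ satisfies $h^*_{\cP}(t)=1+at^k+bt^\ell$, where $a,b\ge1$ and $1\le k<\ell$.
\begin{enumerate}
\item For $\ell>2k$, one has $a+1\le b$, so that $\vol(\cP)\le2b$.
\item For $\ell\le2k$, one has $\vol(\cP)\le(2b+1)(k+\ell)$.
\end{enumerate}
\end{theorem}

The model for such estimates is Scott's inequality for polygons \cite{Scott}, which Treutlein \cite{Treutlein} carried over to all lattice polytopes of degree two.
Higashitani, Nill, and Tsuchiya \cite[Conjecture~1.3]{HNT} proposed the following analogue in degree $2k$.

\begin{theorem}[{\cite[Theorem~1.2]{Tsuchiya}}]\label{thm:critical}
Suppose that a lattice polytope $\cP$ satisfies $h^*_{\cP}(t)=1+at^k+bt^{2k}$, where $a,k\ge1$ and $b\ge2$. Then
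\[
 \vol(\cP)\le4k(b+1),
\]
and the two sides agree exactly when $k=1$ and $a=3b+3$.
In particular, $\vol(\cP)\le4k(b+1)-1$ for $k\ge2$.
\end{theorem}

Theorem~\ref{thm:general}(i) and the case $k=1$ of both theorems are immediate from older results of Stanley and Treutlein, which we quote just as \cite{Tsuchiya} does.
The substance of the theorems lies in the range $2\le k<\ell\le2k$, and there we use nothing beyond the standard description of $h^*_{\cP}$ by a finite abelian group $G$.

For $k\ge2$, we derive Theorem~\ref{thm:critical} from a stronger statement.

\begin{theorem}\label{thm:uniform}
Suppose that a lattice polytope $\cP$ satisfies $h^*_{\cP}(t)=1+at^k+bt^{2k}$, where $a\ge1$ and $k,b\ge2$. Then
\[
 \vol(\cP)\le8b.
\]
\end{theorem}

This improves the bound $(8b^2)^b$ of \cite[Proposition~4.3]{Tsuchiya}.
It also gives a positive answer to \cite[Question~4.6]{Tsuchiya}, which asks for a bound $c(b+1)$ with an absolute constant $c$.

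The proof in \cite{Tsuchiya} constructs, by induction, a subgroup of index at most $2b+1$ in $G$ whose nonzero elements all have height $k$.
It then applies the Batyrev--Hofscheier structure theorem \cite[Theorem~3.11]{BHCode} to that subgroup and examines its cosets in each of the resulting cases.
We need none of these steps, because of a dichotomy for $G$ itself.
If $G$ is not elementary abelian, a direct count gives $|G|\le8b$.
If it is, the bounds follow by computing the mean height on $G$ and on one hyperplane.

Several ingredients have precedents.
The group $G$ and the relation between heights and supports come from \cite{BHCode,HNT}.
The count in the first case is a quantitative form of the classical argument that an abelian group with a nontrivial partition into subgroups is elementary abelian, a result of Miller \cite{Miller}.
The averaging in the second case is that of the Plotkin bound \cite{Plotkin}.
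The set $B\cup(-B)$ below is taken from \cite[Lemma~2.1]{Tsuchiya}, and mean heights of subgroups are compared in \cite[Proposition~4.3]{Tsuchiya}.
The right-hand side of \eqref{eq:p-bound} also occurs in \cite[Section~3]{Tsuchiya}, with the index of the constant-height subgroup in place of $p$.

Section~\ref{sec:group} introduces $G$ and sets up the dichotomy.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorems~\ref{thm:uniform} and~\ref{thm:critical} in Section~\ref{sec:critical}.

\section{Finite groups and minimal supports}\label{sec:group}

In this section, $\cP\subset\R^d$ denotes a $d$-dimensional lattice polytope such that
\[
 h^*_{\cP}(t)=1+at^k+bt^\ell,\qquad a,b\ge1,\quad 2\le k<\ell\le2k.
\]
As $h^*_1=0$, it contains only $d+1$ lattice points, so it is a simplex, say with vertices $v_0,\ldots,v_d$.
The set
\[
 G=\Bigl\{x\in[0,1)^{d+1}:\sum_{i=0}^d x_i(v_i,1)\in\Z^{d+1}\Bigr\}
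\]
is a finite abelian group under addition modulo $1$.
The \emph{height} of $x\in G$ is $\htop(x)=x_0+\cdots+x_d$, and its \emph{support} is $\supp(x)=\{i:x_i\ne0\}$.
Exactly $h^*_j$ elements of $G$ have height $j$; see \cite[Corollary~3.11]{BeckRobins} or \cite[Proposition~2.6]{BHCode}.
We write $N=|G|=\vol(\cP)$, and we let $B$ be the set of the $b$ elements of height $\ell$.
All other nonzero elements have height $k$.

The sum $x_i+(-x)_i$ is $1$ on the support of $x$ and $0$ elsewhere, so $|\supp(x)|=\htop(x)+\htop(-x)$.
It follows that
\begin{equation}\label{eq:support}
 |\supp(x)|\ge2k\quad(x\ne0),\qquad |\supp(x)|\ge k+\ell\quad(x\in B),
\end{equation}
and that the set
\[
 Y=\{x\in G:|\supp(x)|>2k\}
\]
equals $B\cup(-B)$. Hence $1\le|Y|\le2b$.

Recall that $G$ is \emph{elementary abelian} if $pG=0$ for some prime $p$.

\begin{proposition}\label{prop:nonelementary}
If $G$ is not elementary abelian, then $N\le4|Y|\le8b$.
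\end{proposition}

\begin{proof}
To each nonzero $x\in G\setminus Y$ we attach the subgroup
\[
 C_x=\{z\in G:\supp(z)\subseteq\supp(x)\},
\]
which we call a \emph{component}.
It contains $x$, and it is proper because it misses $Y$.
Since $|\supp(x)|=2k$, every nonzero $z\in C_x$ has $\supp(z)=\supp(x)$ by \eqref{eq:support}.
Therefore two components that share a nonzero element are equal.

Take a prime $p$ dividing $N$, and let $K=\{z\in G:pz=0\}$, so that $0\ne K\ne G$.
At most one component contains $K$.
Let $L$ be this component if it exists, and let $L=K$ otherwise.
In both cases $L$ is a proper subgroup containing $K$.
Thus $G\setminus L$ has at least $N/2$ elements and is a union of cosets of $K$.
It suffices to show that $Y$ contains at least half of each of these cosets.

Consider such a coset that is not contained in $Y$, and write it as $x+K$ with $x\notin Y$.
As $x\notin L$, we have $px\ne0$ and $K\not\subseteq C_x$.
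Suppose that $z\in K$ and $x+z\notin Y$.
The nonzero element $px=p(x+z)$ lies in both $C_x$ and $C_{x+z}$, so these components are equal, and $z\in C_x$.
Hence at most $|K\cap C_x|\le|K|/2$ elements of $x+K$ lie outside $Y$.
\end{proof}

For a subgroup $H$ of $G$, let $n_H$ be the number of coordinates that do not vanish identically on $H$, and put $n=n_G$.

\begin{lemma}\label{lem:mean}
Suppose that $pG=0$ for a prime $p$. Then every subgroup $H$ of $G$ satisfies
\[
 \Bigl(1-\frac1p\Bigr)n_H=\frac2{|H|}\sum_{x\in H}\htop(x).
\]
In particular,
\begin{equation}\label{eq:mean}
 \Bigl(1-\frac1p\Bigr)n=2k+\frac{2b(\ell-k)-2k}{N}.
\end{equation}
\end{lemma}

\begin{proof}
Each of the $n_H$ coordinates is a homomorphism from $H$ onto the group $\{0,\frac1p,\ldots,\frac{p-1}p\}$.
It takes these $p$ values equally often, so its mean is $\frac12(1-\frac1p)$.
Adding the means gives the first identity.
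For the second, note that the heights in $G$ sum to $k(N-1)+b(\ell-k)$.
\end{proof}

\section{The bound for general trinomials}\label{sec:general}

We first state the two results that cover the cases $\ell>2k$ and $k=1$.

\begin{proposition}[Stanley \cite{Stanley}]\label{prop:stanley}
If the $h^*$-polynomial of a lattice polytope has degree $s$, then
\[
 \sum_{j=0}^i h^*_j\le\sum_{j=0}^i h^*_{s-j}\qquad(0\le i\le s).
\]
\end{proposition}

\begin{proposition}[Treutlein \cite{Treutlein}]\label{prop:treutlein}
If a lattice polytope has $h^*$-polynomial $1+at+bt^2$ with $b\ge1$, then $a\le3b+3$ or $(a,b)=(7,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
When $\ell>2k$, Proposition~\ref{prop:stanley} with $i=k$ reads $1+a\le b$, which is (i).
When $(k,\ell)=(1,2)$, Proposition~\ref{prop:treutlein} gives $\vol(\cP)\le\max\{4b+4,9\}\le3(2b+1)$.

Now let $2\le k<\ell\le2k$, so that Section~\ref{sec:group} applies.
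If $G$ is not elementary abelian, then $N\le8b<(2b+1)(k+\ell)$ by Proposition~\ref{prop:nonelementary}, since $k+\ell\ge5$.

Suppose that $pG=0$ for a prime $p$.
The $p-1$ nonzero multiples of an element of $B$ have the same support, so they all lie in $Y$.
Thus $p\le2b+1$.
Choose a coordinate that does not vanish identically on $G$, and let $H$ be its kernel.
Then $|H|=N/p$ and $n_H\le n-1$.
Every nonzero element of $H$ has height at least $k$, so Lemma~\ref{lem:mean} gives
\[
 \Bigl(1-\frac1p\Bigr)(n-1)\ge\frac{2k(|H|-1)}{|H|}=2k-\frac{2kp}{N}.
\]
Subtracting this from \eqref{eq:mean}, we get $1-\frac1p\le\bigl(2k(p-1)+2b(\ell-k)\bigr)/N$, that is,
\begin{equation}\label{eq:p-bound}
 N\le2kp+2b(\ell-k)\frac{p}{p-1}.
\end{equation}
The right-hand side equals
\[
 (2b+1)(k+\ell)-(2b+1-p)\Bigl(2k-\frac{\ell-k}{p-1}\Bigr).
\]
Both factors of the subtracted term are nonnegative, because $p\le2b+1$ and $\ell-k\le k$.
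This proves (ii).
\end{proof}

\section{The boundary case \texorpdfstring{$\ell=2k$}{l=2k}}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Proposition~\ref{prop:nonelementary}, we may assume that $pG=0$ for a prime $p$.
With $\ell=2k$, identity \eqref{eq:mean} becomes
\[
 \Bigl(1-\frac1p\Bigr)n=2k+\frac{2k(b-1)}{N}.
\]
We claim that the left-hand side is at least $2k+k/3$.
This gives $N\le6(b-1)$, which is enough.

If $p\ge5$, the claim holds because $n\ge3k$ by \eqref{eq:support}, and $\frac45\cdot3k>2k+k/3$.

If $p\le3$, use $b\ge2$ to choose distinct $x,y\in B$.
By \eqref{eq:support} applied to $x-y$, they differ in at least $2k$ coordinates, and in each of these by at least $1/3$.
No coordinate of an element of $G$ exceeds $1-1/p$, so
\[
 \Bigl(1-\frac1p\Bigr)n\ge\sum_{i=0}^d\max\{x_i,y_i\}
 =\frac{\htop(x)+\htop(y)}2+\frac12\sum_{i=0}^d|x_i-y_i|\ge2k+\frac k3.\qedhere
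\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For $k\ge2$, Theorem~\ref{thm:uniform} gives $\vol(\cP)\le8b<4k(b+1)$.
For $k=1$, Proposition~\ref{prop:treutlein} and $b\ge2$ give $a\le3b+3$.
Hence $\vol(\cP)=a+b+1\le4(b+1)$, with equality exactly when $a=3b+3$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:uniform} is optimal up to a factor smaller than two, since \cite[Example~4.5]{Tsuchiya} provides simplices of normalized volume $4(b+1)$ for all $k$ and $b$.
We do not determine the best bound here.
The hypothesis $b\ge2$ cannot be dropped: for $b=1$, the volume is unbounded as $k$ varies \cite[Corollary~1.1]{HNT}.
\end{remark}

\end{document}
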